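\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Seifert surfaces from intersections in the character variety]{A short proof that intersections in the character variety detect Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu showed that the two curves of irreducible characters of the two-bridge knot $J(2n,2n)$ meet at non-integral characters which detect a Seifert surface. We give a short proof. The Christoffel--Darboux formula describes the intersection by a sum of squares, and Serre's fixed point lemma then produces the surface directly. No longitude trace is computed and no classification of essential surfaces is used.
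\end{abstract}

\maketitle

\section{Introduction}
Essential surfaces in a knot exterior can be found from the $\SL_2\C$ character variety of its fundamental group. By the work of Culler and Shalen \cite{CS}, a non-trivial action of the group on a tree is dual to such a surface. Actions are supplied by ideal points of the variety, and also by algebraic characters which are not integral. Chu \cite{Chu} discovered characters of the second kind at points where two components cross. This note concerns the following question about her examples.

\begin{question}
Why are the crossing points non-integral, and how can one see the surface that they detect?
\end{question}

The examples are the two-bridge knots $J(2n,2n)$. Ohtsuki \cite{Oht} showed that they have more than one curve of irreducible characters, and Macasieb, Petersen and van Luijk \cite{MPvL} showed that they have exactly two. We reprove this count together with Chu's main theorem \cite[Theorems 1.2, 4.1 and 4.2]{Chu}, in the following form.

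\begin{theorem}\label{thm:main}
Let $n\geq2$, and let $X$ be the Zariski closure of the set of irreducible $\SL_2\C$ characters of the knot group of $J(2n,2n)$.
\begin{enumerate}
\item $X$ has exactly two irreducible components $X_0$ and $X_1$, both curves.
\item $X_0\cap X_1$ consists of $4n-4$ points. Each is the character of an irreducible representation over a number field, and the trace of the meridian has negative valuation at every prime over $2$.
\item For each such point and prime, the action on the associated tree is dual to a non-empty essential surface whose components are genus one Seifert surfaces.
\end{enumerate}
In particular, infinitely many two-bridge knots have two distinct curves of irreducible characters whose intersection points detect a Seifert surface.
\end{theorem}

As in \cite[Theorem 4.2]{Chu}, the statement is about affine points. The projective closures of the curves also meet at infinity, but there nothing has to be proved, since every ideal point detects an essential surface \cite[Theorem 2.2.1, Proposition 2.3.1]{CS}.

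Chu locates the intersection points in the smooth model of \cite{MPvL} and excludes reducible characters by a separate smoothness check. She then identifies the surface in three steps. A double recursion for traces shows that the longitude has integral trace, a result of Schanuel and Zhang \cite{SZ} gives boundary slope zero, and the classification of Hatcher and Thurston \cite{HT} shows that such a surface is a Seifert surface. We know of no other proof. Later work on intersection points treats other families, namely knots whose groups map onto the trefoil group \cite{BCD} and fillings of the Whitehead link \cite{WK}.

Our proof rests on two observations. First, there are monic integral polynomials $g_j$ such that the intersection points are given by
\[
g_1(r)^2+\dots+g_n(r)^2=0,\qquad x^2=r+2-\bigl(g_1(r)+\dots+g_n(r)\bigr)^{-2},
\]
where $x$ is the trace of the meridian. Squaring is additive modulo $2$, so $x$ is not integral. Second, two disjoint Seifert surfaces cut the exterior into pieces with groups $\langle u,v^n\rangle$ and $\langle v,u^n\rangle$, where $u$ and $v$ both have trace $r$. The relations of the knot group force each piece to fix a vertex of the tree, so these Seifert surfaces are the dual surface. This replaces all three steps above.

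Several ingredients are borrowed. The traces $r,t$ and the polynomials $f_j,g_j$ come from \cite{MPvL}, as does the idea of proving irreducibility through the critical points of $g_{n+1}/g_n$. The congruence modulo $2$ is Chu's, and the sum of squares explains it. The two Seifert surfaces appear in \cite{HT}, and our map to the tree is the standard construction from \cite{CS,Sha}.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and cuts the knot exterior in two. Section~\ref{sec:variety} computes $X$ and its intersection points; \S\ref{sec:irred} is needed only for the two counts in Theorem~\ref{thm:main}, and a reader willing to quote \cite{MPvL}, as Chu does, may skip it. Section~\ref{sec:proof} proves the theorem. Sections~\ref{sec:examples} and~\ref{sec:final} contain examples and remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Character varieties}
See \cite{CS,Sha} for background. If a group is generated by conjugate elements $a,b$, its characters are determined by $x=\tr a=\tr b$ and $r=\tr ab^{-1}$. We therefore regard $X$ as a subset of the $(r,x)$-plane. Throughout, we put
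\[
k=r+2-x^2 .
\]
Matrices $A,B\in\SL_2\C$ with these traces satisfy Fricke's identity
\begin{equation}\label{eq:fricke}
\tr(AB^{-1}A^{-1}B)=2+(r-2)k,
\end{equation}
and they generate an irreducible group if and only if $(r-2)k\neq0$. Every $(r,x)$ is realized by Riley's matrices \cite{Ril}
\begin{equation}\label{eq:riley}
A=\begin{pmatrix}\mu&1\\0&\mu^{-1}\end{pmatrix},\qquad
B=\begin{pmatrix}\mu&0\\2-r&\mu^{-1}\end{pmatrix},\qquad \mu+\mu^{-1}=x .
\end{equation}

\subsection{A family of two-bridge knots}
Surgery with coefficient $-1/n$ on two of the Borromean rings turns the third into $J(2n,2n)$, the two-bridge knot with normal form $(4n^2-1,2n)$ \cite{HS}. Coefficient $1/n$ gives its mirror image. These knots are non-trivial, and distinct for distinct $n\geq2$. Fix $n$, let $V$ be the exterior, and let $\Gamma=\pi_1(V)$.

We use a classical model of the Borromean rings. Let $N$ be the exterior in $\R^3/\Z^3$ of the three circles
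\[
R_1=\{z_2=\tfrac14,\ z_3=\tfrac14\},\quad
R_2=\{z_1=\tfrac14,\ z_3=-\tfrac14\},\quad
R_3=\{z_1=z_2=-\tfrac14\}.
\]
Then $N$ is homeomorphic to the exterior of the Borromean rings. The meridian of $R_i$ corresponds to the longitude of the $i$th ring, and a straight parallel of $R_i$ to its meridian. See \cite[Lemma 2.4, Proposition 2.6]{HP}, where the homeomorphism carries coordinate tori to the punctured discs spanning the rings.

\begin{lemma}\label{lem:cut}
There are disjoint genus one Seifert surfaces $F_0,F_1$ cutting $V$ into two pieces $V_+,V_-$, and a presentation
\begin{equation}\label{eq:sym}
\Gamma=\langle a,u,v : av^na^{-1}=uv^n,\ a^{-1}u^na=vu^n\rangle,
\end{equation}
such that $a$ is a meridian, $\pi_1(V_+)=\langle u,v^n\rangle$ and $\pi_1(V_-)=\langle v,u^n\rangle$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta,a$ be the three coordinate circles through the origin, which is our base point. Put
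\[
u=a\beta a^{-1}\beta^{-1},\qquad v=a^{-1}\alpha a\alpha^{-1}.
\]
The loop $u$ bounds a square in the plane $z_1=0$ which meets $\bigcup R_i$ only at $(0,\frac14,\frac14)$. So $u$ is a meridian of $R_1$, based along the segment from the origin to that point. Translating this segment in the $z_1$-direction sweeps out an annulus missing $R_2\cup R_3$. So $\alpha$ is a straight parallel of $R_1$, based along the same segment. Likewise $a$ is freely homotopic to a straight parallel of $R_3$.

The involution $(z_1,z_2,z_3)\mapsto(z_2,z_1,-z_3)$ preserves orientation and exchanges $(R_1,\alpha,u)$ with $(R_2,\beta,v)$. Hence the Dehn fillings that impose $\alpha=u^n$ and $\beta=v^n$ are surgeries with the same coefficient $\pm1/n$. They produce $V$, with meridian $a$.

The levels $F_0=N\cap\{z_3=0\}$ and $F_1=N\cap\{z_3=\frac12\}$ are once-punctured tori bounded by longitudes of the knot. The part of $N$ with $0\leq z_3\leq\frac12$ is a product $F_0\times I$ with a curve parallel to $\alpha$ drilled out. It deformation retracts to the union of $F_0$, the annulus above and the torus around $R_1$, so its group is $\langle\alpha,\beta,u:\alpha u=u\alpha\rangle$. Filling it gives $V_+$, whose group is free on $u,\beta$, with $\alpha=u^n$. Symmetrically, the group of the other piece $V_-$ is free on $v,\alpha$, with $\beta=v^n$.

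Gluing along $F_0$ gives the free group on $u,v$. The basis $(\alpha,\beta)$ of $\pi_1(F_0)$, translated to $F_1$, becomes $(\alpha,u\beta)$ if moved upward and $(v\alpha,\beta)$ if moved downward. Gluing along $F_1$ therefore adds the generator $a$ and the relations $a(v\alpha)a^{-1}=\alpha$ and $a\beta a^{-1}=u\beta$. This is \eqref{eq:sym}.
\end{proof}

Put $b=u^{-1}a$ and $w=v^{-1}$. The second relation in \eqref{eq:sym} expresses $w$ in terms of $a$ and $b$, and we recover the usual presentation \cite{HS}:
\begin{equation}\label{eq:usual}
\Gamma=\langle a,b:aw^n=w^nb\rangle,\qquad w=(ab^{-1})^n(a^{-1}b)^n .
\end{equation}

\subsection{Non-integral representations and actions on trees}
Let $H$ be a number field with a discrete valuation $\nu$. The group $\SL_2(H)$ acts without inversions on the Bruhat--Tits tree $T_\nu$. We need two facts.
\begin{enumerate}
\item[(T1)] An element $M\in\SL_2(H)$ fixes a vertex of $T_\nu$ if and only if $\nu(\tr M)\geq0$ \cite[\S II.1]{Ser}, \cite[\S3]{Sha}.
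\item[(T2)] If two automorphisms of a tree and their product each fix a vertex, then they fix a common vertex \cite[\S I.6.5]{Ser}.
\end{enumerate}

Suppose that $\Gamma$ acts on a tree $T$ without inversions. A surface $\Sigma\subset V$ is \emph{dual} to the action if there is an equivariant map from the universal cover $\widetilde V$ to $T$, transverse to the midpoints of edges, such that the preimage of the midpoints is the full lift of $\Sigma$. The group of each component of $\Sigma$ then fixes an edge. A representation $\Gamma\to\SL_2(H)$ \emph{detects} the components of an essential surface dual to its action on $T_\nu$, provided that $\Gamma$ fixes no vertex.

\section{Character variety of $J(2n,2n)$}\label{sec:variety}

\subsection{The defining polynomial}

\begin{defn}
Define $f_j\in\Z[r]$ for $j\in\Z$ by $f_0=0$, $f_1=1$ and $f_{j+1}=rf_j-f_{j-1}$. Put $g_j=f_j-f_{j-1}$, $f=f_n$, $g=g_n$, and
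\[
S(r,t)=\sum_{j=1}^n g_j(r)g_j(t).
\]
\end{defn}

The $g_j$ obey the same recursion, with $g_0=g_1=1$, and
\[
f_j(2\cos\theta)=\frac{\sin j\theta}{\sin\theta},\qquad
g_j(2\cos\theta)=\frac{\cos (j-\frac12)\theta}{\cos\frac12\theta}.
\]
So for $j\geq1$ both polynomials are monic of degree $j-1$ with distinct real roots, and $g_j(2)=1$. The definitions give
\begin{equation}\label{eq:sum}
S(r,2)=g_1+\dots+g_n=f,\qquad g_{n+1}-g_n=(r-2)f .
\end{equation}
By the recursion, $g_{j+1}(r)g_j(t)-g_j(r)g_{j+1}(t)$ increases by $(r-t)g_j(r)g_j(t)$ as the index passes from $j-1$ to $j$. Summing gives the Christoffel--Darboux formula \cite[\S3.2]{Sze}
\begin{equation}\label{eq:CD}
g_{n+1}(r)g_n(t)-g_n(r)g_{n+1}(t)=(r-t)S(r,t).
\end{equation}

\begin{prop}\label{prop:factor}
The trace of $w$ is $t=2+(r-2)kf(r)^2$. We have $X=X_0\cup X_1$, where
\[
X_0=\{kf(r)^2=1\},\qquad X_1=\{S(r,t)=0,\ f(r)\neq0\}
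\]
are closed in $\C^2$. On $X_0$ we have $t=r$. On $X_1$ we have $r\neq2$, and every point is an irreducible character.
\end{prop}

\begin{proof}
Let $A\neq B$ in $\SL_2\C$ have traces $(r,x)$. Put $P=AB^{-1}$, $Q=A^{-1}B$ and $h=f_{n-1}(r)$. By Cayley--Hamilton, $P^n=fP-hI$, and similarly for $Q$. Taking determinants gives $f^2-rfh+h^2=1$. The image of $w$ is
\[
W=P^nQ^n=f^2PQ-fh(P+Q)+h^2I,
\]
so \eqref{eq:fricke} gives $\tr W=t$.

Cayley--Hamilton also gives, using $PQ=A(AB)^{-1}B$ and $\tr AB=x^2-r$,
\[
P+Q=x(A+B)-2AB,\qquad PQ=x(A+B)-rAB-I .
\]
The linear map $L(M)=AM-MB$ multiplies out on $I$, $A+B$, $AB$ to $1$, $x$, $1$ times $A-B$, respectively. Hence it sends $P+Q$ to $(r-k)(A-B)$ and $PQ$ to $(1-k)(A-B)$, so $L(W)=(1-kfg)(A-B)$. Since $W^n=f_n(t)W-f_{n-1}(t)I$, the relation $L(W^n)=0$ of \eqref{eq:usual} is equivalent to the vanishing of
\[
\Phi=g(t)-kf(r)g(r)f(t).
\]

We now factor $\Phi$. By \eqref{eq:sum} and \eqref{eq:CD},
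\[
(r-2)f(r)\,\Phi=(r-2)f(r)g(t)-(t-2)f(t)g(r)=(r-t)S(r,t).
\]
As $r-t=(r-2)(1-kf(r)^2)$, we get
\[
\Phi=\bigl(1-kf(r)^2\bigr)\,\Phi_1,\qquad \Phi_1=S(r,t)/f(r).
\]
Modulo $t-2=(r-2)kf(r)^2$ we have $S(r,t)\equiv S(r,2)=f(r)$. So $\Phi_1$ is a polynomial in $r,x$ congruent to $1$ modulo $(r-2)kf(r)$. Its zero set is therefore $X_1$, and $(r-2)k\neq0$ there. On $X_0$ we have $k\neq0$, and only two points have $r=2$. Thus the irreducible characters are all but two of the points of the curve $\Phi=0$, and their closure is $X_0\cup X_1$.
\end{proof}

\subsection{The two components}\label{sec:irred}

\begin{lemma}\label{lem:S}
The curve $C=\{S(r,t)=0\}$ in the $(r,t)$-plane is irreducible, and $S(r,r)$ has simple roots.
\end{lemma}

\begin{proof}
Consecutive $g_j$ are coprime by the recursion. So $\varphi=g_{n+1}/g_n$ is a rational map of degree $n$, and all its poles, including $\infty$, are simple.

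Put $r=2\cos\theta$, $m=n-\frac12$ and $\tau=\tan m\theta$, so that $\varphi=\cos\theta-\tau\sin\theta$. Then
\[
\tfrac12(r^2-4)\varphi'(r)=\sin\theta\,\frac{d\varphi}{d\theta}
=-\sin^2\theta-\tau\sin\theta\cos\theta-m(1+\tau^2)\sin^2\theta .
\]
Substituting $\tau\sin\theta=\cos\theta-\varphi$ gives
\begin{equation}\label{eq:riccati}
(r^2-4)\varphi'=2nr\varphi-(2n-1)\varphi^2-(2n+1).
\end{equation}
At a critical point $r$ with value $c$, this says $2nrc=(2n-1)c^2+2n+1$. So $c\neq0$, and $c$ determines $r$. Differentiating \eqref{eq:riccati} there gives $(r^2-4)\varphi''=2nc\neq0$. Thus each critical value comes from one simple critical point.

The monodromy group of $\varphi$ is therefore a transitive group generated by transpositions, so it is the full symmetric group. Hence the ordered pairs of distinct points in a common regular fibre of $\varphi$ form a connected Riemann surface. By \eqref{eq:CD} this surface agrees with $C$ up to finitely many points, so $C$ is irreducible. Finally, \eqref{eq:CD} gives $S(r,r)=g^2\varphi'$, whose roots are the critical points of $\varphi$ and are simple.
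\end{proof}

\begin{prop}\label{prop:irred}
$X_0$ and $X_1$ are irreducible curves.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:factor}, they are the double covers
\[
x^2=r+2-\frac1{f(r)^2}\qquad\text{and}\qquad x^2=r+2-\frac{t-2}{(r-2)f(r)^2}
\]
of the $r$-line and of $C$, with the zeros of the denominators removed. It suffices to find a simple pole of each right-hand side, since it is then not a square in the function field. The first has one at $r=\infty$. For the second, take a root $t_0$ of $g$. The map $\varphi$ is invertible near this simple pole. So $\varphi(t)=\varphi(r)$ defines a branch of $C$ with local parameter $1/r$, along which $r\to\infty$ and $t\to t_0$. The pole along this branch is simple.
\end{proof}

\subsection{Intersections between components}

\begin{lemma}\label{lem:meet}
The points of $X_0\cap X_1$ are the solutions of
\[
g_1(r)^2+\dots+g_n(r)^2=0,\qquad x^2=r+2-\frac{1}{f(r)^2}.
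\]
At each of them $r=t$ is an algebraic integer and $f(r)\neq0$.
\end{lemma}

\begin{proof}
The second equation defines $X_0$. There $t=r$, so the equation of $X_1$ becomes $S(r,r)=0$, which is the first. The polynomial $S(r,r)\in\Z[r]$ is monic of degree $2n-2$. It is positive on $\R$, so it has no root in common with $f$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
Theorem~\ref{thm:main} is a combination of one arithmetic and one topological statement.

\subsection{Non-integrality}

\begin{prop}\label{prop:two}
Let $(r,x)\in X_0\cap X_1$, and let $\nu$ be a valuation over $2$ on a number field containing $r$ and $x$. Then $\nu(x)<0$.
\end{prop}

\begin{proof}
By \eqref{eq:sum} and Lemma~\ref{lem:meet},
\[
f(r)^2=\Bigl(\sum_j g_j(r)\Bigr)^2=2\sum_{i<j}g_i(r)g_j(r).
\]
Since $r$ is integral, $\nu(f(r))>0$, and so $\nu(x^2)=\nu\bigl(r+2-f(r)^{-2}\bigr)<0$.
\end{proof}

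\subsection{The detected surface}

\begin{prop}\label{prop:tree}
Let $\Gamma$ act on a tree $T$ without inversions. Suppose that $u$ and $v$ each fix a vertex, but $\Gamma$ does not. Then some non-empty union of parallel copies of $F_0$ and $F_1$ is dual to the action, and it is essential.
\end{prop}

\begin{proof}
The elements $u$, $v^n$ and $uv^n=av^na^{-1}$ each fix a vertex. By (T2), $\pi_1(V_+)=\langle u,v^n\rangle$ fixes a vertex $p_+$. In the same way, $vu^n=a^{-1}u^na$ shows that $\pi_1(V_-)=\langle v,u^n\rangle$ fixes a vertex $p_-$.

Thicken each $F_i$ to $F_i\times[0,1]$, shrinking $V_\pm$ accordingly. Let $\widetilde V_\pm\subset\widetilde V$ be the component over $V_\pm$ stabilized by $\pi_1(V_\pm)$, and send $\gamma\widetilde V_\pm$ to $\gamma p_\pm$ for all $\gamma\in\Gamma$. The two ends of each component $\widetilde F_i\times[0,1]$ over $F_i\times[0,1]$ have now been sent to vertices. Send this component to the geodesic between them, at constant speed in the second coordinate. The length $d_i$ of the geodesic depends only on $i$.

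The resulting map $\widetilde V\to T$ is equivariant, and its dual surface consists of $d_0$ copies of $F_0$ and $d_1$ copies of $F_1$. If $d_0=d_1=0$, the map is constant and $\Gamma$ fixes a vertex, contrary to assumption. Finally, each $F_i$ is essential. It is non-separating, and a compression would yield a disc spanning a non-trivial knot.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Propositions~\ref{prop:factor} and~\ref{prop:irred}; the two curves are distinct because their intersection is finite by Lemma~\ref{lem:meet}.

Each point $(r,x)$ of $X_0\cap X_1$ is algebraic, so the matrices \eqref{eq:riley} define a representation over a number field $H$. It is irreducible by Proposition~\ref{prop:factor}. Proposition~\ref{prop:two} gives $\nu(x)<0$ for each valuation $\nu$ of $H$ over $2$. In particular $x\neq0$, so each of the $2n-2$ distinct roots of $S(r,r)$ gives two points. This proves (2).

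The elements $u=ab^{-1}$ and $v=w^{-1}$ have the integral trace $r=t$, while $a$ has trace $x$. By (T1), $u$ and $v$ each fix a vertex of $T_\nu$ and $a$ fixes none. Proposition~\ref{prop:tree} now gives (3).
\end{proof}

\section{Two examples}\label{sec:examples}

\subsection{The knot $J(4,4)$}
Here $f=r$ and $S(r,r)=1+(r-1)^2$. So $r=1\pm i$, $f^2=\pm2i$ and $x^2=3\pm\frac32i$. These are the four points listed in \cite[\S5]{Chu}.

\subsection{The knot $J(6,6)$}
Here $f=r^2-1$ and
\[
S(r,r)=1+(r-1)^2+(r^2-r-1)^2=r^4-2r^3+3 .
\]
At a root, $f^2=2(r^3-r^2-1)$. This example shows why we cut along two surfaces. The equality $\tr vu^3=\tr u^3$ and Cayley--Hamilton give
\[
\tr uv=r+\frac{r(r-2)}{r^2-1}.
\]
Over $2$, both $r$ and $r-2$ are units and $r^2-1$ is not. So the group $\langle u,v\rangle$ of $V$ cut along $F_1$ alone fixes no vertex.

\section{Final remarks}\label{sec:final}

\subsection{The longitude}
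At an intersection point, $u$ and $v$ fix vertices for every discrete valuation of $H$. The first paragraph of the proof of Proposition~\ref{prop:tree} then shows that all traces on $\pi_1(V_+)$ are algebraic integers. This group contains the longitude $\partial F_0$, so the integrality established by computation in \cite[\S4.2]{Chu} follows as well.

\subsection{Other knots}
Lemma~\ref{lem:cut} and Proposition~\ref{prop:tree} hold, with the same proofs, for the double twist knots obtained by imposing $\alpha=u^p$ and $\beta=v^q$ with $pq\neq0$. The sum of squares, however, depends on the symmetry $p=q$. Our argument does not address Chu's question of when intersection points are non-integral for a general two-bridge knot.

\end{document}
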